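\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\I{\mathbb{I}}
\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\la{\lambda}
\def\ka{\kappa}
\def\var{\varepsilon}
\def\keff{k_{\rm eff}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Coupling times in high dimension]{Coupling times in high dimension: the spectral gap of convex potentials and false barriers in a single well}
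\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60J60; Secondary 37H15, 60H10, 60J22}
\keywords{Coupling method, overdamped Langevin dynamics, spectral gap, log-concave measure, synchronization by noise, potential landscape.}

\begin{abstract}
The coupling time of two overdamped Langevin diffusions is used as a computable substitute for the spectral gap, and hence as a probe of the potential landscape. This paper studies the validity of that substitution at fixed noise and in arbitrary dimension. For every convex potential, with no strong convexity assumed, two solutions driven by the same noise are shown to approach each other in mean square at an exponential rate between $\la$ and $2\la$, where $\la$ is the spectral gap. Both constants are sharp. As a consequence, one explicit coupling, the same for all convex potentials, has tail exponent between $\la/8$ and $\la$, and the reflection coupling is optimal up to the logarithm of the dimension. Without convexity the substitution can fail by a factor exponential in the dimension. We construct single-well potentials on $\R^k$ whose Gibbs measures are almost isometric images of a Gaussian and whose dynamics mix in time $O(\log k)$, but for which every co-adapted coupling needs time $e^{ck}$.
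\end{abstract}
\maketitle

\section{Introduction}

A function of many variables cannot be inspected directly, and its shape is often inferred from a dynamics that it generates. For a potential $U:\R^k\to\R$, the usual choice is the overdamped Langevin dynamics
\begin{equation}\label{SDE}
dZ_t=-\nabla U(Z_t)\,dt+\var\,dB_t,
\end{equation}
which is reversible for the Gibbs measure $\mu\propto e^{-2U/\var^2}dz$. Its relaxation rate is the {\it spectral gap} $\la$, the largest constant such that
\begin{equation}\label{PI}
\la\Var_\mu(f)\le\frac{\var^2}{2}\int|\nabla f|^2d\mu,\quad\forall f\in H^1(\mu).
\end{equation}
The gap reflects both the widths of the wells of $U$ and the barriers between them, but it is hard to compute when $k$ is large.

Couplings offer a substitute that can be simulated. A {\it co-adapted coupling} $(X_t,Y_t)$ is a pair of solutions of \eqref{SDE}, driven by processes $B$ and $B'$ that are Brownian motions for one common filtration $(\cF_t)$, such that $X_t=Y_t$ after the coupling time $\tau_c=\inf\{t\ge0:X_t=Y_t\}$. The {\it synchronous coupling} takes $dB'=dB$. The {\it reflection coupling} \cite{LR} takes
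\[
dB'_t=(I-2e_te_t^\top)\,dB_t,\qquad e_t=(X_t-Y_t)/|X_t-Y_t|,\qquad t<\tau_c.
\]
The {\it tail exponent} of a coupling is
\[
r=-\limsup_{t\to\infty}\frac1t\log\P[\tau_c>t],
\]
where $X_0$ and $Y_0$ are independent with law $\mu$ unless stated otherwise. One always has $r\le\la$ (Lemma \ref{lem:upper}). Burdzy and Kendall \cite{BuK} call a coupling efficient when equality holds, and they show by examples that natural couplings need not be efficient.

Li, Tao and Wang \cite{LTW} propose to read the landscape of $U$ from $r$, using the reflection coupling completed by a maximal coupling at short distance. If $U$ is strongly convex with constant $m_0$, they prove that $r\ge m_0$ up to an error that vanishes with the time step. For a fixed multi-well potential, under hypotheses on the coupling, they prove that $r$ is of order $e^{-2H_U/\var^2}$ as $\var\to0$, where $H_U$ is their essential barrier height. They also observe numerically that the coupling is nearly optimal, and they apply it to loss functions of up to $501$ variables. In such applications the noise is fixed and the dimension is large. The method then rests on a converse to $r\le\la$: does slow coupling imply a small spectral gap? The same question underlies the coupling-based estimators and convergence diagnostics of Markov chain Monte Carlo \cite{JOA,BJV}.

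This paper shows that the answer is yes for all convex potentials, and that it is no, for all co-adapted couplings at once, for certain non-convex potentials with a single well. The positive results use only the following assumption.

\medskip
\noindent{\bf (U)} The potential $U\in C^3(\R^k)$ is convex, and $U(z)\to\infty$ as $|z|\to\infty$.
\medskip

Under {\bf (U)}, the measure $\mu$ is log-concave and $\la>0$ \cite{Bob}. The first theorem is the central result.

\begin{theorem}\label{thm:1}
Let $U$ satisfy {\bf (U)}, let $k\ge1$ and $\var>0$ be arbitrary, and let $(X_t,Y_t)$ be the synchronous coupling. If $X_0$ and $Y_0$ are independent with law $\mu$, then
\begin{equation}\label{contraction}
\E|X_t-Y_t|^2\le e^{-\la t}\,\E|X_0-Y_0|^2,\quad\forall t\ge1/\la,
\end{equation}
and
\begin{equation}\label{contraction-lower}
\liminf_{t\to\infty}\frac1t\log\E|X_t-Y_t|^2\ge-2\la.
\end{equation}
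If $(X_0,Y_0)=(x,y)$ is deterministic, then $\E|X_t-Y_t|^2\le C_{x,y}\,e^{-\la t}$ for all $t\ge0$, with $C_{x,y}<\infty$.
\end{theorem}

\noindent{\bf Remark}: Both rates $\la$ and $2\la$ occur; see Remark \ref{rem:sharp}. The classical estimate $|X_t-Y_t|\le e^{-m_0t}|X_0-Y_0|$ gives no decay under {\bf (U)}, since the Hessian may vanish on a set of Gibbs mass close to $1$. Conditions for synchronization by noise, and for negativity of the top Lyapunov exponent, are given in \cite{FGS}. Here the rate is identified within a factor $2$.

\medskip

To state the consequences for coupling times, let $\Sigma$ be the covariance matrix of $\mu$ and $\|\Sigma\|$ its largest eigenvalue, and put
\[
\keff=\frac{\tr\Sigma}{\|\Sigma\|}\in[1,k],\qquad t_*=\frac{1+\log\keff}{\la}.
\]
For a random vector $Z$, write $d(Z)=\sup_A|\P[Z\in A]-\mu(A)|$. Given $h>0$, the {\it dyadic coupling} uses reflection during the intervals $[2^jh,(2^j+1)h]$, $j\ge1$, and is synchronous at all other times. It is a time-inhomogeneous Markov process, and its rule does not depend on $U$.

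\begin{theorem}\label{thm:2}
Let $U$ satisfy {\bf (U)}, and let $k\ge1$ and $\var>0$ be arbitrary.
\begin{itemize}
\item[(i)] For every $h>0$, the dyadic coupling satisfies
\[
\la/8\le r\le\la.
\]
\item[(ii)] The reflection coupling, with any initial distribution, satisfies
\[
\P\big[\tau_c>(1+K)(s+t_*)\big]\le d(X_s)+d(Y_s)+\frac{3}{2\sqrt K},\quad\forall s\ge0,\ K>0.
\]
\item[(iii)] The reflection coupling satisfies
\[
\frac{\la}{202\,(1+\log\keff)}\le r\le\la.
\]
\end{itemize}
The lower bounds on $r$ also hold for every deterministic initial condition.
\end{theorem}

Part (ii) says that the reflection coupling succeeds within a constant multiple of the mixing time plus $t_*$. The logarithm in $t_*$ is needed there. For $U=|z|^2/2$ and independent stationary starting points, the coupling inequality already forces a time $(\frac12-o(1))\log k$.

Theorem \ref{thm:2} also identifies the geometric quantity that a coupling measures in a convex landscape. The Kannan--Lov\'asz--Simonovits conjecture, proved in the recent preprints \cite{BKL,BaK}, states that $\la\ge c\,\var^2/\|\Sigma\|$ under {\bf (U)}, with $c>0$ universal. Linear test functions give $\la\le\var^2/(2\|\Sigma\|)$. Hence the dyadic coupling satisfies
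\begin{equation}\label{KLS}
\frac c8\cdot\frac{\var^2}{\|\Sigma\|}\le r\le\frac12\cdot\frac{\var^2}{\|\Sigma\|}.
\end{equation}
Thus $r$ measures the spread of the Gibbs measure in its widest direction. For example, $r$ is of order $\var\sqrt k$ for $U=|z|^4$. The results of \cite{BKL,BaK} are used only for \eqref{KLS}.

The closest earlier estimates for the reflection coupling are those of Chen and Wang \cite{CW} and Eberle \cite{Eb}; see also \cite{CG}. They compare $|X_t-Y_t|$ with a one-dimensional diffusion, using the least favorable value of $\langle\nabla U(x)-\nabla U(y),x-y\rangle$ at each distance. This can lose a full power of the dimension. If $U(z)=\sum_iu(z_i)$, with $u$ convex and constant on $[-1,1]$, that value is zero up to distance $2\sqrt k$, and the comparison yields a rate of order at most $1/k$. The gap does not depend on $k$, and Theorem \ref{thm:2} gives rates of order $1$ and $1/\log k$ for the two couplings. For monotone Markov chains, Propp and Wilson \cite{PW} bound the coupling time by the mixing time up to a logarithm. Theorem \ref{thm:2} is a result of that kind, with convexity in place of an order.

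The last theorem shows that convexity cannot be replaced by the absence of barriers, even together with a logarithmic Sobolev inequality.

\begin{theorem}\label{thm:3}
For every $\delta\in(0,1)$ there exist $c,C>0$ such that, for all sufficiently large $k$ and all $\var>0$, there is a potential $U\in C^\infty(\R^k)$ with the following properties.
\begin{itemize}
\item[(i)] $U$ tends to infinity at infinity, and its only critical point is a non-degenerate minimum.
\item[(ii)] $\mu$ is the image of the Gibbs measure of $|z|^2/2$ under a diffeomorphism $F$ with $\|DF-I\|\le\delta$. Moreover, $\la\ge(1+\delta)^{-2}$, and the solutions $Z^z$ with $Z_0^z=z$ satisfy
\[
\int d(Z_t^z)\,\mu(dz)\le C\sqrt k\,e^{-t/4},\quad\forall t\ge0.
\]
\item[(iii)] Every co-adapted coupling with $X_0,Y_0$ independent of law $\mu$ satisfies
\[
\P\big[|X_s-Y_s|\ge c\,\var\sqrt k\ \text{ for all }s\le t\big]\ge\exp\big\{-(1+t)e^{-ck}\big\},\quad\forall t\ge0.
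\]
In particular, $r\le e^{-ck}$.
\end{itemize}
\end{theorem}

\noindent{\bf Remark}: Part (iii) keeps the two processes far apart, so it also applies to the reflection-maximal scheme of \cite{LTW}. At $\var^2=1/k$, the quantity $-\frac{\var^2}{2}\log r$, which serves there to estimate $H_U$, is at least $c/2$, although $U$ has no barrier. This does not contradict the theorems of \cite{LTW}, where $U$ is fixed and $\var\to0$. An exponential separation between Markovian coupling and mixing was proved for a chain on matchings by Kumar and Ramesh \cite{KR}. In the present example, by (ii) and the min-max principle, every eigenvalue of the generator is within a factor $(1\pm\delta)^{-2}$ of the corresponding eigenvalue for a quadratic well.

\medskip

The idea behind Theorem \ref{thm:1} is as follows. The mean of the Jacobian of the stochastic flow evolves under the Helffer--Sj\"ostrand operator on vector fields \cite{HS}. A small mean does not make the Jacobian small, because random rotations can cancel. The second moment, however, evolves under a self-adjoint operator on matrix fields, and convexity makes this operator larger than the first one acting on each column. For Theorem \ref{thm:3}, a small oscillating term in $U$ makes the covariance of the noise depend on the position, in coordinates where the drift is negligible. Noises with different covariances cannot cancel, however they are coupled, and in high dimension the remainder pushes the processes apart. The mechanism is related to the instability of isotropic gradient flows in high dimension \cite{LJ}.

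Section 2 collects preliminary estimates. Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:3} are proved in Sections 3, 4 and 5. Section 6 discusses what remains open, and Appendix \ref{app} contains the proof of an averaging lemma.

\section{Preliminary}

Replacing $U$ by $2U/\var^2$ and changing the unit of time reduces Theorems \ref{thm:1} and \ref{thm:2} to the case $\var=\sqrt2$. A dilation of space does the same for Theorem \ref{thm:3}: if $U$ works for $\var=\sqrt2$, then $\frac{\var^2}{2}U(\sqrt2z/\var)$ works for noise $\var$. From now on,
\[
\var=\sqrt2,\qquad L=\Delta-\nabla U\cdot\nabla,\qquad P_t=e^{tL}.
\]
We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product, which for matrices are those of Hilbert and Schmidt. The operator norm is $\|\cdot\|$, and the norm of $L^2(\mu)$ is $\|\cdot\|_2$.

\subsection{Two constraints on co-adapted couplings}
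Both lemmas of this subsection are standard, and neither uses convexity.

\begin{lemma}\label{lem:upper}
Every co-adapted coupling with $X_0,Y_0$ independent of law $\mu$ satisfies $r\le\la$ and \eqref{contraction-lower}.
\end{lemma}

\begin{proof}
Given $\la'>\la$, choose $f\in C_c^\infty$ with $\Var_\mu f=1$ and $\|\nabla f\|_2^2\le\la'$. Conditioning on $\cF_0$, and applying Jensen's inequality to the spectral measure of $f-\int f\,d\mu$, gives
\[
\E\big[(f(X_0)-f(Y_0))(f(X_t)-f(Y_t))\big]=2\Cov_\mu(f,P_tf)\ge2e^{-\la't}.
\]
The left side is at most $C_f\P[\tau_c>t]$, and also at most $C_f(\E|X_t-Y_t|^2)^{1/2}$. Let $\la'\downarrow\la$.
\end{proof}

\begin{lemma}\label{lem:bures}
Let $A,A'$ be symmetric matrices with spectra in $[\frac56,\frac76]$. Let $\gamma,\gamma'$ be standard Gaussian vectors with an arbitrary joint law. Then $\E|A\gamma-A'\gamma'|^2\ge\frac12|A-A'|^2$.
\end{lemma}

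\begin{proof}
With $Z=A\gamma-A'\gamma'$, one has $A^2-A'^2=\E[Z\gamma^\top]A+A'\E[\gamma'Z^\top]$. By Bessel's inequality, $|A^2-A'^2|\le\frac73(\E|Z|^2)^{1/2}$. On the other hand,
\[
\langle A^2-A'^2,A-A'\rangle=\tr\big((A+A')(A-A')^2\big)\ge\tfrac53|A-A'|^2,
\]
so $|A^2-A'^2|\ge\frac53|A-A'|$. Finally, $(5/7)^2>1/2$.
\end{proof}

\subsection{The stochastic flow of a convex potential}
Assume {\bf (U)}, and let $H=\nabla^2U\ge0$. Since $\nabla U$ is monotone and the noise is additive, \eqref{SDE} defines a global $C^1$ flow $\phi_t$. Its Jacobian $J_t(x)=D\phi_t(x)$ satisfies
\begin{equation}\label{J}
\dot J_t=-H(\phi_t(x))J_t,\qquad J_0=I,
\end{equation}
and so $\|J_t\|\le1$.

For convex $U$, Wang's Harnack inequality \cite{Wa} states that $(P_1f(x))^2\le e^{|x-y|^2/2}P_1(f^2)(y)$. Divide by the exponential and integrate against $\mu(dy)$. It follows that for $t\ge1$, the law of $\phi_t(x)$ has a density $\rho_{t,x}$ with respect to $\mu$ such that
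\begin{equation}\label{density}
\|\rho_{t,x}\|_2\le\Gamma(x):=\Big(\int e^{-|x-y|^2/2}\mu(dy)\Big)^{-1/2}.
\end{equation}
The function $\Gamma$ is finite and continuous.

\subsection{Reflection coupling and the flow}
Reflection changes the noise in one direction only. For a convex potential, it therefore stays close to the synchronous coupling, whatever the dimension.

\begin{lemma}\label{lem:reflection}
Assume {\bf (U)}. Let $(X_t,Y_t)$ be the reflection coupling started at $(x,y)$, and let $\phi$ be the flow driven by $B$. For $t\ge0$ and $u>0$,
\begin{equation}\label{reflection}
\P[\tau_c>t+u]\le\E\min\Big\{1,\frac{|\phi_t(x)-\phi_t(y)|}{\sqrt{4\pi u}}\Big\}+\frac{\sqrt{8t}}{\sqrt{4\pi u}}.
\end{equation}
\end{lemma}

\begin{proof}
Before $\tau_c$, It\^o's formula and convexity give $d|X_s-Y_s|\le2\sqrt2\,d\bar B_s$, where $d\bar B_s=\langle e_s,dB_s\rangle$ is a one-dimensional Brownian increment. By the reflection principle, $\P[\tau_c>u]\le|x-y|/\sqrt{4\pi u}$. The Markov property then gives
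\[
\P[\tau_c>t+u]\le\E\min\big\{1,|X_t-Y_t|/\sqrt{4\pi u}\big\}.
\]
Now $X_t=\phi_t(x)$, while
\[
d(Y_s-\phi_s(y))=-\big(\nabla U(Y_s)-\nabla U(\phi_s(y))\big)ds-2\sqrt2\,\I_{s<\tau_c}\,e_s\,d\bar B_s.
\]
By convexity again, $\E|Y_t-\phi_t(y)|^2\le8t$. The triangle inequality yields \eqref{reflection}.
\end{proof}

\section{Convex potentials and proof of Theorem \ref{thm:1}}

Assumption {\bf (U)} is in force in this section and the next.

\subsection{The spectral gap on vector fields}
For a vector field $\xi\in H^1(\mu;\R^k)$, define
\[
Q(\xi)=\int\big(|\nabla\xi|^2+\langle\xi,H\xi\rangle\big)d\mu.
\]
On the domain where it is finite, $Q$ is a closed form. Cutting off and mollifying shows that $C_c^\infty$ is a core. The next lemma is a form of the Helffer--Sj\"ostrand representation of the variance \cite{HS}.

\begin{lemma}\label{lem:HS}
For $f\in H^1(\mu)$ and $\xi$ in the domain of $Q$,
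\[
\Big(\int\langle\nabla f,\xi\rangle\,d\mu\Big)^2\le\Var_\mu(f)\,Q(\xi).
\]
\end{lemma}

\begin{proof}
It suffices to take $\xi\in C_c^\infty$. Let $\partial_j^*=-\partial_j+\partial_jU$ and $\nabla^*\xi=\sum_j\partial_j^*\xi_j$. The relation $\partial_i\partial_j^*=\partial_j^*\partial_i+H_{ij}$ gives
\[
\int(\nabla^*\xi)^2d\mu=\int\Big(\sum_{i,j}\partial_i\xi_j\,\partial_j\xi_i+\langle\xi,H\xi\rangle\Big)d\mu\le Q(\xi).
\]
Since $\int\langle\nabla f,\xi\rangle d\mu=\Cov_\mu(f,\nabla^*\xi)$, the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

For gradient fields, the following inequality is classical and needs no convexity. It is needed here for all fields. The corresponding fact for convex Euclidean domains follows from the work of Guerini and Savo \cite{GS}, and we borrow their idea of comparing forms of consecutive degrees.

\begin{prop}\label{prop:vector}
For every $\xi$ in the domain of $Q$, one has $Q(\xi)\ge\la\|\xi\|_2^2$.
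\end{prop}

\begin{proof}
Let $\beta\ge0$ be the bottom of the spectrum of $Q$, and suppose that $\beta<\la$. By \eqref{PI}, $Q(\xi)\ge\la\|\xi\|_2^2$ for fields of mean zero, and these have codimension $k$. So the spectral subspace of $[0,\la)$ has dimension at most $k$, and $\beta$ is an eigenvalue. Let $\xi\ne0$ be an eigenfield:
\begin{equation}\label{eigen}
-L\xi+H\xi=\beta\xi.
\end{equation}
If $\beta=0$, then $\xi$ is constant, and Lemma \ref{lem:HS} with $f(x)=\langle\xi,x\rangle$ gives $\xi=0$. Hence $\beta>0$.

The coefficients of \eqref{eigen} are $C^1$, so $\xi\in H^3_{\rm loc}$ by elliptic regularity. Let $\omega_{ij}=\partial_i\xi_j-\partial_j\xi_i$, which belongs to $L^2(\mu)$. Differentiate \eqref{eigen} and take the antisymmetric part. The third derivatives of $U$ cancel, and
\begin{equation}\label{curl}
-L\omega+H\omega+\omega H=\beta\omega.
\end{equation}
Let $\chi_m\in C_c^\infty$ take values in $[0,1]$, equal $1$ on the ball of radius $m$, and satisfy $\sup|\nabla\chi_m|\to0$. Test \eqref{curl} against $\chi_m^2\omega$. Since $\langle\omega,\omega H\rangle=\langle\omega,H\omega\rangle$ by antisymmetry,
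\[
\int\big(|\nabla(\chi_m\omega)|^2+2\chi_m^2\langle\omega,H\omega\rangle\big)d\mu=\int\big(\beta\chi_m^2+|\nabla\chi_m|^2\big)|\omega|^2d\mu.
\]
Fatou's lemma yields
\begin{equation}\label{curl-upper}
\|\nabla\omega\|_2^2+2\int\langle\omega,H\omega\rangle d\mu\le\beta\|\omega\|_2^2.
\end{equation}
In particular, the columns of $\omega$ are in the domain of $Q$. Applying the definition of $\beta$ to each of them gives
\[
\|\nabla\omega\|_2^2+\int\langle\omega,H\omega\rangle d\mu\ge\beta\|\omega\|_2^2.
\]
As $H\ge0$, these two inequalities force $H\omega=0$, and then $\omega H=0$. Thus $-L\omega=\beta\omega$. Testing against $\chi_m$ and using $\beta>0$ shows that $\int\omega\,d\mu=0$. Now \eqref{PI} and \eqref{curl-upper} give $\la\|\omega\|_2^2\le\beta\|\omega\|_2^2$, so $\omega=0$.

Consequently $\xi=\nabla f$ for some $f$, and $f\in H^1(\mu)$ by \eqref{PI} applied to its truncations. Lemma \ref{lem:HS} and \eqref{PI} give
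\[
\|\xi\|_2^4\le\Var_\mu(f)\,Q(\xi)\le\frac\beta\la\|\xi\|_2^4,
\]
which contradicts $\beta<\la$.
\end{proof}

\subsection{The second moment of the Jacobian}
Let $\mathcal H$ be the space of symmetric matrix fields in $L^2(\mu)$, with inner product $(\cdot,\cdot)$. For $A\in\mathcal H$, define
\[
\cP_tA(x)=\E\big[J_t(x)^\top A(\phi_t(x))J_t(x)\big].
\]
Then $\tr\cP_tI(x)=\E|J_t(x)|^2$. Let $\cA$ be the self-adjoint operator on $\mathcal H$ associated with the closed form
\[
\cQ(A)=\int\big(|\nabla A|^2+2\langle A,HA\rangle\big)d\mu.
\]
The two are related by a Feynman--Kac formula.

\begin{lemma}\label{lem:FK}
For all $t\ge0$, $\cP_t=e^{-t\cA}$.
\end{lemma}

\begin{proof}
Let $H_m=\min\{1,m/\|H\|\}H$. Define $J^m$, $\cP^m$, $\cQ_m$ and $\cA_m$ by using $H_m$ in place of $H$ in \eqref{J} and in $\cQ$, keeping $\phi$ and $\mu$ unchanged. Then $\cA_m=-L+\mathcal V_m$, where $\mathcal V_mA=H_mA+AH_m$ is a bounded operator. Differentiate $(J^m_s)^\top A(\phi_t(x))J^m_s$ in $s$, integrate over $[0,t]$, and apply the Markov property at time $s$. This gives
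\[
\cP^m_tA=P_tA-\int_0^t\cP^m_s\mathcal V_mP_{t-s}A\,ds.
\]
This is Duhamel's equation for $e^{-t\cA_m}$, and its bounded solution is unique. Hence $\cP_t^m=e^{-t\cA_m}$.

The closed forms $\cQ_m$ increase to $\cQ$. By the monotone convergence theorem for forms \cite{Si}, $e^{-t\cA_m}\to e^{-t\cA}$ strongly. Along each continuous path, $J_t^m=J_t$ for large $m$, and all these matrices are contractions. So $\cP^m_tA\to\cP_tA$ in $\mathcal H$ by dominated convergence.
\end{proof}

\begin{prop}\label{prop:jacobian}
For all $t\ge0$, $\|\cP_tI\|_2\le\sqrt k\,e^{-\la t}$. Moreover,
\begin{equation}\label{jacobian}
\int\E|J_t(x)|^2\mu(dx)\le\la e^{-\la t}\tr\Sigma,\quad\forall t\ge1/\la.
\end{equation}
\end{prop}

\begin{proof}
Let $A_1,\dots,A_k$ be the columns of $A$. Since $H\ge0$,
\begin{equation}\label{columns}
\cQ(A)=\sum_jQ(A_j)+\int\langle A,HA\rangle d\mu\ge\sum_jQ(A_j).
\end{equation}
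Proposition \ref{prop:vector} gives $\cA\ge\la$, which proves the first claim.

Next, apply Lemma \ref{lem:HS} with $f(x)=x_j$ and $\xi=A_j$, and use \eqref{columns}:
\[
(I,A)\le\sum_j\big(\Sigma_{jj}\,Q(A_j)\big)^{1/2}\le\big(\tr\Sigma\cdot\cQ(A)\big)^{1/2}.
\]
For $A=\cA^{-1}I$ one has $\cQ(A)=(I,A)$, and therefore $(I,\cA^{-1}I)\le\tr\Sigma$. If $t\ge1/\la$, then $se^{-st}\le\la e^{-\la t}$ for all $s\ge\la$. By the spectral theorem,
\[
(I,e^{-t\cA}I)\le\la e^{-\la t}(I,\cA^{-1}I)\le\la e^{-\la t}\tr\Sigma.
\]
By Lemma \ref{lem:FK}, this is \eqref{jacobian}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}
Define the random point $\bar\phi_t=\int\phi_t\,d\mu$ and the function
\[
g_t(x)=\E|\phi_t(x)-\bar\phi_t|^2.
\]
For each realization of the noise, apply \eqref{PI} to the coordinates of the Lipschitz map $\phi_t$. Taking expectations and using \eqref{jacobian} gives
\begin{equation}\label{g}
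\int g_t\,d\mu\le e^{-\la t}\tr\Sigma,\quad\forall t\ge1/\la.
\end{equation}
If $X_0,Y_0$ are independent with law $\mu$, then $\E|X_t-Y_t|^2=2\int g_t\,d\mu$ and $\E|X_0-Y_0|^2=2\tr\Sigma$. This proves \eqref{contraction}, and \eqref{contraction-lower} is contained in Lemma \ref{lem:upper}.

For a deterministic point $z$, the flow property, $\|J_1\|\le1$ and \eqref{density} give
\[
\E|J_{t+1}(z)|^2\le\int\rho_{1,z}\tr\cP_tI\,d\mu\le\Gamma(z)\sqrt k\,\|\cP_tI\|_2\le k\,\Gamma(z)e^{-\la t}.
\]
Integrating along the segment from $x$ to $y$, on which $\Gamma$ is bounded, proves the last assertion. \qed

\begin{remark}\label{rem:sharp}
For $U=|z|^2/2$, the mean square distance decays at rate exactly $2\la$. For the other extreme, take $k=1$ and $U(z)=2\log\cosh(z/2)$, so that $U'^2/4+U''/2=1/4$. The substitution $\xi=e^{U/2}w$ shows that $Q(\xi)\ge\frac14\|\xi\|_2^2$. Since $\|Lf\|_2^2=Q(f')$, it follows that $\la\ge1/4$. Now fix $\eta>0$. As $|U'|\le1$, two synchronous solutions started in $(1,\infty)$ stay above the line $s\mapsto\eta s$ up to time $t$ with probability at least $e^{-(1+\eta)^2t/4-o(t)}$. On this event their distance shrinks by a bounded factor, because $U''$ is decreasing and integrable on $[0,\infty)$. So the decay rate is at most $1/4$, and by \eqref{contraction} it equals $\la$.
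\end{remark}

\section{Coupling times and proof of Theorem \ref{thm:2}}

The upper bounds on $r$ follow from Lemma \ref{lem:upper}. The other assertions rest on \eqref{g}, which compares each process separately with the common point $\bar\phi_t$. It can therefore be applied whatever the joint law of the two processes. Since $\|\Sigma\|\le1/\la\le t_*$, it implies
\begin{equation}\label{g2}
\int g_{mt_*}\,d\mu\le e^{-m}\keff^{-m}\tr\Sigma\le e^{-m}t_*,\quad\forall m\ge1.
\end{equation}
In parts (i) and (iii), the initial law is $\mu\otimes\mu$ or a point mass. By \eqref{density}, there is then $\Gamma_0<\infty$ such that, for $t\ge1$, the laws of $X_t$ and $Y_t$ have densities of norm at most $\Gamma_0$ in $L^2(\mu)$.

\subsection{The dyadic coupling}
\begin{proof}[Proof of Theorem \ref{thm:2}(i)]
Let $t_j=2^jh$, with $j$ large. The coupling is synchronous on $[t_{j-1}+h,t_j]$, an interval of length $T=t_{j-1}-h$. The flow over this interval is independent of the past. Hence, by the Cauchy--Schwarz inequality and \eqref{g},
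\[
\E|X_{t_j}-Y_{t_j}|\le\E\sqrt{g_T(X_{t_{j-1}+h})}+\E\sqrt{g_T(Y_{t_{j-1}+h})}\le2\Gamma_0\sqrt{\tr\Sigma}\,e^{-\la T/2}.
\]
Apply \eqref{reflection}, with $t=0$ and $u=h$, to the reflection interval that starts at $t_j$. This gives $\P[\tau_c>t_j+h]\le Ce^{-\la t_{j-1}/2}$, with $C$ independent of $j$. If $t_j+h\le t\le t_{j+1}+h$, then $t_{j-1}\ge(t-h)/4$. Therefore $\P[\tau_c>t]\le Ce^{-\la(t-h)/8}$ for all large $t$.
\end{proof}

\subsection{The reflection coupling}
\begin{proof}[Proof of Theorem \ref{thm:2}(ii)]
Let $t=s+t_*$ and $u=Kt$. The function $f=\min\{1,\sqrt{g_{t_*}/(4\pi u)}\}$ takes values in $[0,1]$, and $\int f\,d\mu\le(4\pi K)^{-1/2}$ by \eqref{g2}. The flow over $[s,t]$ is independent of $\phi_s(X_0)$ and $\phi_s(Y_0)$, which have the laws of $X_s$ and $Y_s$. Averaging \eqref{reflection} over the initial condition gives
\[
\P[\tau_c>t+u]\le\E f(X_s)+\E f(Y_s)+\frac{\sqrt8}{\sqrt{4\pi K}}\le d(X_s)+d(Y_s)+\frac{2+\sqrt8}{\sqrt{4\pi K}}.
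\]
Finally, $(2+\sqrt8)/\sqrt{4\pi}<3/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}(iii)]
Let $T=7t_*$ and $D=\{g_T>T\}$. By \eqref{g2}, $\mu(D)\le e^{-7}$. If $x,y\notin D$, then $\E|\phi_T(x)-\phi_T(y)|\le2\sqrt T$, and \eqref{reflection} with $t=T$ and $u=9T$ gives
\begin{equation}\label{half}
\P_{x,y}[\tau_c>10T]\le1/2.
\end{equation}
Let $s_i=1+10Ti$, and let $N_n$ be the number of $i\in\{0,\dots,n-1\}$ such that $X_{s_i}\notin D$ and $Y_{s_i}\notin D$. By \eqref{half} and the Markov property, $2^{N_n}\I_{\tau_c>s_n}$ is a supermartingale. Hence
\begin{equation}\label{good}
\P[\tau_c>s_n,\ N_n\ge n/2]\le2^{-n/2}.
\end{equation}

If $N_n<n/2$, then one of the two processes lies in $D$ at more than $n/4$ of these $n$ times. For $t\ge10T$, the operator $\I_DP_t\I_D$ on $L^2(\mu)$ has norm at most $\mu(D)+e^{-\la t}\le2e^{-7}\le2^{-8}$. So a stationary solution lies in $D$ at $m$ prescribed times $s_i$ with probability at most $2^{-8m}$. By a union bound, it does so at more than $n/4$ of the times with probability at most $2^n2^{-2n}=2^{-n}$. By the Cauchy--Schwarz inequality, the same event has probability at most $\Gamma_02^{-n/2}$ for $X$, and likewise for $Y$. Together with \eqref{good},
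\[
\P[\tau_c>1+70t_*n]\le(1+2\Gamma_0)2^{-n/2}.
\]
Thus $r\ge(\log2)/(140t_*)\ge1/(202t_*)$.
\end{proof}

\section{False barriers and proof of Theorem \ref{thm:3}}

Let $n=\lfloor k/2\rfloor$ be large, and let $N=\lfloor5n/4\rfloor$. Points of $\R^k$ are written $z=(x,v)$, with $x\in\R^n$ and $v\in\R^{k-n}$. The obstruction to coupling acts on $x$, and the variable $v$ serves to remove the unwanted critical points. Unless stated otherwise, $C$ and the constants in $O(\cdot)$ are absolute.

\subsection{An oscillating vector field}
We use Kashin's theorem \cite{Ka} in the following form; see \cite[Section 5.5]{AGM}. For each $\rho\in(0,1)$ there is $c>0$ such that, with probability tending to $1$ as $N\to\infty$, all vectors $u$ in a uniformly random subspace of $\R^N$ of a given dimension at most $\rho N$ satisfy $\sum_j|u_j|\ge c\sqrt N|u|$.

Take a random subspace of dimension $n$. Each diagonal entry of its orthogonal projection has the law ${\rm Beta}(\frac n2,\frac{N-n}2)$, whose mean is at least $4/5$, and so is below $3/4$ with exponentially small probability. Hence, for large $n$, there is an $N\times n$ matrix $W$, with rows $w_j$ and Gram matrix $G=WW^\top$, such that
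\begin{equation}\label{W}
W^\top W=I,\qquad G_{jj}\ge\tfrac34,\qquad\sum_j|\langle w_j,x\rangle|\ge c_0\sqrt n\,|x|,\quad\forall x\in\R^n,
\end{equation}
where $c_0\in(0,1)$ is absolute. Since $G$ and $I-G$ are orthogonal projections,
\begin{equation}\label{G}
\sum_lG_{jl}^2=G_{jj}\le1,\qquad|G_{jl}|\le\tfrac14\quad\text{for }j\ne l.
\end{equation}

Write $u_j=\langle w_j,x\rangle$, and define
\begin{align*}
\sigma(x)&=\sum_j\sin u_j\,w_j,&M(x)&=D\sigma(x)=\sum_j\cos u_j\,w_jw_j^\top,\\
p(x)&=-\Delta\sigma(x)=\sum_jG_{jj}\sin u_j\,w_j,&q(x)&=\sum_{j,l}G_{jl}^2\sin u_j\cos u_l\,w_j,
\end{align*}
and $b=q+Mp$. By \eqref{W} and \eqref{G}, $\|M\|\le1$ and $|\sigma|,|p|,|q|\le\sqrt N$.

Fix the absolute constants
\[
c_1=c_0^2/8,\qquad\eta=c_1/32,\qquad\theta=c_0\eta/32.
\]
Let $\psi(u)=\max\{0,\min\{1,2-|\sin u|/\eta\}\}$ and $\Psi(x)=\sum_j\psi(u_j)$. Then $\Psi(x)$ is at least the number of indices with $|\sin u_j|\le\eta$, and the mean of $\psi$ over a period is at most $2\eta$.

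\begin{lemma}\label{lem:separation}
There is an absolute constant $c_2>0$ such that, whenever $\frac12\theta\sqrt n\le|x-x'|\le8\theta\sqrt n$,
\[
|M(x)-M(x')|^2\ge c_2\big(c_1n-\Psi(x)\big).
\]
\end{lemma}

\begin{proof}
Let $u_j'=\langle w_j,x'\rangle$ and $y_j=\cos u_j-\cos u_j'$. By \eqref{G} and diagonal dominance,
\[
|M(x)-M(x')|^2=\sum_{j,l}G_{jl}^2y_jy_l\ge\sum_j(2G_{jj}^2-G_{jj})y_j^2\ge\frac38\sum_jy_j^2.
\]
The indices with $|u_j-u'_j|<c_0|x-x'|/(3\sqrt n)$ contribute at most $\frac12c_0\sqrt n|x-x'|$ to $\sum_j|u_j-u_j'|$. By \eqref{W} and the Cauchy--Schwarz inequality, at least $c_0^2n/4$ indices remain. At most $64\theta^2n/\eta^2=c_0^2n/16$ indices have $|u_j-u_j'|>\eta$. So at least $c_1n-\Psi(x)$ indices satisfy
\[
c_0\theta/6\le|u_j-u_j'|\le\eta\quad\text{and}\quad|\sin u_j|>\eta.
\]
For each of them, $|y_j|=2|\sin\frac{u_j+u_j'}2|\,|\sin\frac{u_j-u_j'}2|\ge\eta\sin(c_0\theta/12)$.
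\end{proof}

The next lemma says that, along a Brownian path, $b$ averages out and $\Psi$ is small on average. Its proof is given in Appendix \ref{app}.

\begin{lemma}\label{lem:average}
There are absolute constants $C_0,T_0\ge1$, and for each $T\ge T_0$ a constant $c_T>0$, with the following property. For all large $n$ and all $x_0\in\R^n$, the path $x_t=x_0+\sqrt2B_t$ in $\R^n$ satisfies
\begin{equation}\label{average}
\Big|\int_0^Tb(x_t)\,dt\Big|\le C_0\sqrt{Tn},\qquad\int_0^T\Psi(x_t)\,dt\le\frac12c_1nT
\end{equation}
with probability at least $1-2e^{-c_Tn}$.
\end{lemma}

\subsection{Construction of the potential}
Fix a smooth function $\chi:\R\to[0,1]$ that vanishes on $(-\infty,\frac14]$ and equals $1$ on $[\frac12,\infty)$. For a small $a>0$, let
\[
\ka=a^3,\qquad\alpha(v)=a\,\chi(\ka|v|^2/n),\qquad S(x,v)=\big(x+\alpha(v)\sigma(x),\,v\big),
\]
and define
\begin{equation}\label{V}
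V(x,v)=\frac\ka2|S(x,v)|^2-\log\det\big(I+\alpha(v)M(x)\big),\qquad U(z)=V(z/\sqrt\ka).
\end{equation}
Differentiation gives
\begin{align}
\nabla_xV&=\ka(I+\alpha M)(x+\alpha\sigma)+\alpha\sum_j\langle w_j,(I+\alpha M)^{-1}w_j\rangle\sin u_j\,w_j,\label{gradx}\\
\nabla_vV&=\ka v\Big[1+\frac{2a}n\chi'\big(\ka|v|^2/n\big)\Big(\ka\langle x+\alpha\sigma,\sigma\rangle-\tr\big((I+\alpha M)^{-1}M\big)\Big)\Big].\label{gradv}
\end{align}
The sum in \eqref{gradx} has norm at most $2\sqrt N$. Also $|\nabla U(z)|\le C(a)(\sqrt k+|z|)$, so solutions of \eqref{SDE} do not explode.

\begin{prop}\label{prop:landscape}
If $a$ is small enough, depending only on $\delta$, then $U$ satisfies (i) and (ii) of Theorem \ref{thm:3}.
\end{prop}

\begin{proof}
Clearly $V\to\infty$ at infinity. At a critical point, \eqref{gradx} gives $\ka|x+\alpha\sigma|\le4a\sqrt N$, so the bracket in \eqref{gradv} is $1+O(a)>0$. Hence $v=0$. Then $\alpha=0$, and \eqref{gradx} gives $x=0$. Near the origin, $V=\ka|z|^2/2$. This proves (i).

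Since $|\nabla\alpha|\le Ca\sqrt{\ka/n}$, one has $\|DS-I\|\le Ca$. So $S$ is a diffeomorphism of $\R^k$, and $\det DS=\det(I+\alpha M)$. By \eqref{V}, the map $z\mapsto\sqrt\ka S(z/\sqrt\ka)$ sends $\mu$ to the standard Gaussian measure. Its inverse $F$ satisfies $\|DF-I\|\le Ca\le\delta$. The Gaussian Poincar\'e and logarithmic Sobolev inequalities pass to $\mu$ through the $(1+\delta)$-Lipschitz map $F$. Thus $\la\ge(1+\delta)^{-2}$, and relative entropy with respect to $\mu$ decays at rate $2(1+\delta)^{-2}\ge1/2$ \cite[Chapter 5]{BGL}.

Let $\nu_z$ be the law of $Z_1^z$. By Girsanov's theorem, its relative entropy with respect to $\mathcal N(z,2I)$ is at most $\frac14\int_0^1\E|\nabla U(Z^z_s)|^2ds$. The density of $\mathcal N(z,2I)$ is at most $1$. By stationarity,
\[
\int\Ent(\nu_z|\mu)\,\mu(dz)\le\frac14\int|\nabla U|^2d\mu-\int\log\frac{d\mu}{dz}\,d\mu\le C(a)\,k.
\]
Entropy decay after time $1$ and Pinsker's inequality give the last bound in (ii).
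\end{proof}

\subsection{Estimates for one process}
It is convenient to work with the dynamics of $V$, so from here on $L=\Delta-\nabla V\cdot\nabla$. The parameters are chosen in this order: first $T\ge T_0$ large, then $a$ small, then $n$ large. An event holds {\it with high probability} if its probability is at least $1-e^{-cn}$ for large $n$. Here $c>0$ and the threshold for $n$ depend only on $a$ and $T$. We use repeatedly that a continuous martingale starting at $0$, with quadratic variation at most $A$, reaches absolute value $s$ with probability at most $2e^{-s^2/2A}$.

Let $R=20a^{-2}$, and define
\[
\cG=\big\{|x|\le R\sqrt n,\ \ka|v|^2\ge\tfrac34n\big\},\qquad\cG^+=\big\{|x|<2R\sqrt n,\ \ka|v|^2>\tfrac12n\big\}.
\]
On $\cG^+$ one has $\alpha=a$, $\nabla_vV=\ka v$, $\ka|x|\le40a\sqrt n$, and $|\nabla_xV|\le Ca\sqrt n$.

\begin{lemma}\label{lem:one}
Let $T\ge T_0$, and let $a$ be small enough. A solution $Z_t=(x_t,v_t)$ started in $\cG$ has the following properties with high probability: it stays in $\cG^+$ during $[0,T]$, it satisfies $Z_T\in\cG$, and \eqref{average} holds.
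\end{lemma}

\begin{proof}
If $|x|\ge R\sqrt n/2$, then $\ka|x|\ge10a\sqrt n$, and \eqref{gradx} gives $\langle x,\nabla_xV\rangle\ge\ka|x|^2/2\ge2n$. Hence $L|x|^2\le-n$ there. If $\frac12n<\ka|v|^2\le\frac78n$, then $L|v|^2\ge n/4$.

Let $\tau$ be the exit time from $\cG^+$. Up to time $T\wedge\tau$, the martingale parts of $|x_t|^2$ and $|v_t|^2$ have quadratic variation at most $C(a,T)n$. With high probability, both have oscillation at most $n/4$. Work on this event, and let $t\le T\wedge\tau$. If $|x_s|\le R\sqrt n/2$ for some $s\le t$, then starting from the last such $s$ gives $|x_t|^2\le(R^2+1)n/4$. Otherwise $|x_t|^2\le R^2n-nt+n/4$. In the same way,
\[
\ka|v_t|^2\ge\min\big\{\tfrac78n-\tfrac14\ka n,\ \tfrac34n+\tfrac14\ka n(t-1)\big\}.
\]
So $\tau>T$, and $Z_T\in\cG$ because $T\ge1$.

Now switch off the drift of $x_t$ after $\tau$. The resulting process has drift bounded by $Ca\sqrt n$. By Girsanov's theorem, on $[0,T]$ it has the law of $x_0+\sqrt2B_t$ under a measure $\tilde\P$ with $\tilde\E(d\P/d\tilde\P)^2\le e^{Ca^2nT}$. By Lemma \ref{lem:average} and the Cauchy--Schwarz inequality, it violates \eqref{average} with probability at most $(2e^{Ca^2nT-c_Tn})^{1/2}$. This is exponentially small once $Ca^2T\le c_T/2$.
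\end{proof}

As in homogenization, the leading part of the drift is removed by a corrector. Let
\[
\Phi(x)=x-a\sigma(x),\qquad D\Phi=I-aM,\qquad\Delta\Phi=ap.
\]
Since $\langle w_j,Mw_j\rangle=\sum_lG_{jl}^2\cos u_l$, expanding the inverse in \eqref{gradx} gives, on $\cG^+$,
\[
\nabla_xV=\ka(I+aM)(x+a\sigma)+ap-a^2q+O(a^3\sqrt n).
\]
Therefore, on $\cG^+$,
\begin{align}
L\Phi&=ap-(I-aM)(ap-a^2q)-\ka(I-a^2M^2)(x+a\sigma)+O(a^3\sqrt n)\nonumber\\
&=a^2b-\ka x+O(a^3\sqrt n).\label{LPhi}
\end{align}
In particular, $|L\Phi|\le Ca\sqrt n$ on $\cG^+$.

\subsection{Estimates for an arbitrary coupling}
Let $X_t=(x_t,v_t)$ and $Y_t=(x_t',v_t')$ be any co-adapted coupling for $V$. Put $\zeta_t=\Phi(x_t)-\Phi(x_t')$, so that
\begin{equation}\label{bilip}
(1-a)|x_t-x_t'|\le|\zeta_t|\le(1+a)|x_t-x_t'|.
\end{equation}
Call the pair {\it separated} at time $t$ if $X_t,Y_t\in\cG$ and $|\zeta_t|\ge2\theta\sqrt n$.

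\begin{prop}\label{prop:step}
There is an absolute constant $T$ such that the following holds for all sufficiently small $a$. Suppose that the pair is separated at time $0$. Then, conditionally on $\cF_0$ and with high probability, $|\zeta_t|\ge\theta\sqrt n$ for all $t\le T$ and the pair is separated at time $T$.
\end{prop}

\begin{proof}
Let $\hat B,\hat B'$ be the first $n$ coordinates of $B,B'$. Let $A_t=I-aM(x_t)$ and $A_t'=I-aM(x_t')$. By It\^o's formula, $\zeta_t=\xi_t+D_t$, where
\[
\xi_t=\zeta_0+\sqrt2\int_0^t\big(A_s\,d\hat B_s-A'_s\,d\hat B'_s\big),\qquad D_t=\int_0^t\big(L\Phi(X_s)-L\Phi(Y_s)\big)ds.
\]
Write
\[
|\xi_t|^2=|\zeta_0|^2+\Theta_t+m_t,
\]
where $\Theta_t$ is the trace of the quadratic variation of $\xi$, and $m_t=2\int_0^t\langle\xi_s,d\xi_s\rangle$.

The quadratic variation of $(\hat B,\hat B')$ has a density in time, which is a positive semidefinite matrix with two identity blocks on the diagonal. It is thus the covariance of a pair of standard Gaussian vectors. Lemma \ref{lem:bures} gives, for every co-adapted coupling,
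\begin{equation}\label{Theta}
\dot\Theta_t\ge a^2|M(x_t)-M(x_t')|^2.
\end{equation}

Up to time $T$, and while both processes are in $\cG^+$, one has $|D_t|\le CaT\sqrt n$ and $|\xi_t|\le C(a,T)\sqrt n$. So the quadratic variation of $m$ over that period is at most $C(a,T)n$. Take $a$ so small that $CaT\le\theta/2$ and $a^3\le\theta^2$. Given $\cF_0$, each of $X$ and $Y$ is a solution started in $\cG$. Hence, with high probability, both satisfy the conclusions of Lemma \ref{lem:one}, and
\[
\sup_{t\le T}|m_t|\le a^3n\le\theta^2n,\qquad\sup_{t\le T}|D_t|\le\tfrac12\theta\sqrt n.
\]
Work on this event. Then $|\xi_t|^2\ge3\theta^2n$, so $|\zeta_t|\ge\theta\sqrt n$ for all $t\le T$. It remains to show that $|\zeta_T|\ge2\theta\sqrt n$.

Suppose first that $|\xi_t|\ge3\theta\sqrt n$ for some $t\le T$. Since $\Theta$ is non-decreasing, $|\xi_T|^2\ge7\theta^2n$. Hence $|\zeta_T|\ge(\sqrt7-\frac12)\theta\sqrt n\ge2\theta\sqrt n$.

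Otherwise $|\xi_t|<3\theta\sqrt n$ on $[0,T]$. By \eqref{bilip}, Lemma \ref{lem:separation} then applies at all these times. Together with \eqref{Theta} and \eqref{average}, it gives
\[
\Theta_T\ge\tfrac12c_1c_2\,a^2nT.
\]
Also $\ka|x_t-x_t'|\le8\theta a^3\sqrt n$, so \eqref{LPhi} and \eqref{average} give
\[
|D_T|\le2C_0a^2\sqrt{Tn}+Ca^3T\sqrt n.
\]
Consequently,
\[
|\zeta_T|^2\ge|\xi_T|^2-6\theta\sqrt n\,|D_T|\ge4\theta^2n+a^2n\big(\tfrac12c_1c_2T-C\sqrt T-CaT-a\big).
\]
The last bracket is positive if $T$ is a large absolute constant and $a$ is small.
\end{proof}

\subsection{Proof of Theorem \ref{thm:3}}
Fix $T$ as in Proposition \ref{prop:step}, and then fix $a=a(\delta)$ so small that Propositions \ref{prop:landscape} and \ref{prop:step} both hold. Only (iii) remains to be proved.

Let $X_0,Y_0$ be independent samples of the Gibbs measure of $V$. Then $\sqrt\ka S(X_0)$ and $\sqrt\ka S(Y_0)$ are independent standard Gaussian vectors. With high probability,
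\[
\ka|v_0|^2\ge\tfrac34n,\qquad|x_0|\le2\sqrt{n/\ka}+a\sqrt N\le R\sqrt n,
\]
the same holds for $Y_0$, and $|\zeta_0|\ge\sqrt{n/\ka}-4a\sqrt N\ge2\theta\sqrt n$. So the pair is separated at time $0$ with high probability.

A co-adapted coupling remains co-adapted after a deterministic time shift. Applying Proposition \ref{prop:step} at the times $0,T,2T,\dots$ and using \eqref{bilip}, we obtain $c'=c'(\delta)>0$ such that
\[
\P\big[|X_s-Y_s|\ge\tfrac12\theta\sqrt n\ \text{ for all }s\le jT\big]\ge(1-e^{-c'n})^{j+1},\quad\forall j\ge1.
\]
The transformation $Z_t\mapsto\sqrt\ka Z_{t/\ka}$ is a bijection between the co-adapted couplings for $V$ and those for $U$. Thus, for $U$, the distance stays at least $\frac12\theta\sqrt{\ka n}$ up to time $t$ with probability at least $(1-e^{-c'n})^{2+t/(\ka T)}$. This implies (iii) for a sufficiently small $c=c(\delta)$ and all large $k$. \qed

\section{Conclusion and further discussions}

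For a convex potential, a simulated coupling rate is a two-sided estimate of the spectral gap, with constants that depend on neither the dimension, the noise nor the potential. Slow coupling then means that the well is wide. For a non-convex potential in high dimension, fast coupling still certifies a large gap. Slow coupling at a given noise level, however, certifies neither a barrier nor slow mixing, and no other co-adapted scheme repairs this.

Three questions are left open. First, for the pure reflection coupling, we have not been able to remove the factor $1+\log\keff$ from the tail exponent in Theorem \ref{thm:2}(iii), nor to show that it is needed there. Second, the results concern continuous time on the whole space, and numerical schemes with a fixed step size are not treated. Third, the Hessian of the potential in Theorem \ref{thm:3} is not bounded. It would be useful to know how negative the Hessian may be, relative to $\la$, before false barriers appear.

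\appendix
\section{Proof of Lemma \ref{lem:average}}\label{app}

We use Gaussian concentration in the following form. If a functional $\Lambda$ of the path $(x_t)_{t\le T}$ is $A$-Lipschitz for the uniform norm, then
\begin{equation}\label{concentration}
\P[\Lambda>\E\Lambda+s]\le\exp\{-s^2/(4TA^2)\},\quad\forall s>0.
\end{equation}

\medskip
\noindent{\it Step 1: the bound on $\Psi$.} Each $\langle w_j,x_t\rangle$ is Gaussian with variance at least $3t/2$, so its law modulo $2\pi$ converges exponentially fast to the uniform law. Hence
\[
\E\int_0^T\Psi(x_t)\,dt\le N(2\eta T+C)\le c_1nT/4
\]
for $T\ge T_0$. This functional is $(T\sqrt N/\eta)$-Lipschitz. By \eqref{concentration}, the second bound in \eqref{average} fails with probability at most $e^{-c_Tn}$.

\medskip
\noindent{\it Step 2: the second moment of the integral of $b$.} Let $\ell=Wp$, so that
\[
\ell_j=\sum_lG_{jl}G_{ll}\sin u_l,\qquad Mp=\sum_j\ell_j\cos u_j\,w_j.
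\]
The heat semigroup satisfies
\[
e^{t\Delta}(\cos u_j\sin u_l)=\tfrac12e^{-t|w_j+w_l|^2}\sin(u_j+u_l)-\tfrac12e^{-t|w_j-w_l|^2}\sin(u_j-u_l).
\]
By \eqref{W} and \eqref{G}, $|w_j\pm w_l|^2=G_{jj}+G_{ll}\pm2G_{jl}\ge1$. The only exception is the minus sign with $j=l$, and that term vanishes. So the expression above is at most $e^{-t}$ in absolute value. By the mean value theorem, it differs from $e^{-t(G_{jj}+G_{ll})}\cos u_j\sin u_l$ by at most $2te^{-t}|G_{jl}|$. Using $\|G\|\le1$ and $\sum_lG_{jl}^2\le1$, we get
\[
|e^{t\Delta}q|\le e^{-t}\sqrt N,\qquad|e^{t\Delta}(Mp)|\le\big(e^{-3t/2}+2te^{-t}\big)\sqrt N.
\]
Since $|b|\le2\sqrt N$, the Markov property gives
\begin{equation}\label{second}
\E\Big|\int_0^Tb(x_t)\,dt\Big|^2=2\int_0^T\!\!\int_s^T\E\big\langle b(x_s),(e^{(t-s)\Delta}b)(x_s)\big\rangle\,dt\,ds\le CTn.
\end{equation}

\medskip
\noindent{\it Step 3: truncation.} A few of the $\ell_j$ may be large, so $b$ need not be Lipschitz uniformly in $n$. Let $K=T^2$, let $\tilde\ell$ be the point of the cube $[-K,K]^N$ nearest to $\ell$, and put
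\[
\tilde b=q+\sum_j\tilde\ell_j\cos u_j\,w_j,\qquad\varrho=|\ell-\tilde\ell|.
\]
Then $|b-\tilde b|\le\varrho$. As functions of $x$, the maps $\ell$, $\tilde\ell$ and $\varrho$ are $1$-Lipschitz. By \eqref{G}, $q$ is $2$-Lipschitz. Hence $\tilde b$ is $(K+3)$-Lipschitz.

One has $|\E\ell(x_t)|\le e^{-3t/4}\sqrt N$. By Gaussian concentration, $y_j=\ell_j(x_t)-\E\ell_j(x_t)$ satisfies $\E y_j^4\le CT^2$ for $t\le T$. Therefore $\E(|y_j|-K)_+^2\le CT^2/K^2=C/T^2$, and
\[
\E\varrho(x_t)\le\big(e^{-3t/4}+C/T\big)\sqrt N,\qquad\E\int_0^T\varrho(x_t)\,dt\le C\sqrt n.
\]
Consider the functional
\[
\Lambda=\Big|\int_0^T\tilde b(x_t)\,dt\Big|+\int_0^T\varrho(x_t)\,dt.
\]
It dominates $|\int_0^Tb(x_t)dt|$, and it is $T(K+4)$-Lipschitz. By \eqref{second},
\[
\E\Lambda\le\E\Big|\int_0^Tb(x_t)\,dt\Big|+2\,\E\int_0^T\varrho(x_t)\,dt\le C\sqrt{Tn}.
\]
Apply \eqref{concentration} with $s=\sqrt n$. After decreasing $c_T$ if necessary, the first bound in \eqref{average} fails with probability at most $e^{-c_Tn}$. \qed

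\end{document}
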